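\documentclass[12pt]{amsart}
\usepackage{amsthm,mathtools,amssymb,enumerate}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\seq}{\subseteq}
\newcommand{\iseq}{\trianglelefteq}
\newcommand{\emp}{\langle\rangle}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}

\title{A short proof of quantitative analytic stable regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the regularity lemmas of Conant and Terry for stable real-valued functions, with somewhat better bounds. The symmetry lemma is reduced to a single injection. The version with equipartitions is deduced from the version with definable partitions by Chebyshev's inequality, so weakly good sets are not needed. The passage from trees to ladders is made by walking down one branch, without Ramsey theory for trees.
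\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
Conant and Terry \cite{CT} proved that the rows and columns of a stable function $f\colon X\times Y\to[0,1]$ can be partitioned into polynomially many parts so that $f$ is almost constant on every pair of parts. The partitions can be taken to be definable or to be equitable, and stability can be measured by ladders or by trees. The purpose of this paper is to give a simpler proof of all four statements, with no loss in any parameter. We also reprove the theorem from \cite{CTh} on which the ladder versions depend. The results are stated in Subsections \ref{sec:ladders} and \ref{sec:trees}, and the proofs are compared with earlier ones in Subsection \ref{sec:compare}.

\subsection{Stable regularity for graphs}
Szemer\'edi's regularity lemma \cite{Sz} must allow irregular pairs, and it requires a tower-type number of parts \cite{Gow}. Malliaris and Shelah \cite{MS} showed that both defects disappear for graphs with no large half-graph. Such a graph has an equipartition into a number of parts polynomial in $1/\e$, in which every pair has density within $\e$ of $0$ or $1$. The exponent is governed by the height of the binary trees coded in the graph, that is, by its Littlestone dimension $d$. Coregliano and Jeronimo \cite{CJ} have recently shown that about $\e^{-d}\ln(1/\e)$ parts suffice for a partition into $\e$-good sets, and about $\e^{-d-1}$ for an equipartition, and that both exponents are optimal. Hodges \cite{Hod} bounded $d$ exponentially in the size of the largest half-graph, and Terry \cite{Ter} has now obtained a polynomial bound. All of these results concern $\{0,1\}$-valued functions.

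\subsection{Analytic stable regularity}\label{sec:ladders}
A regularity lemma for stable real-valued functions was first proved by Chavarria, Conant, and Pillay \cite{CPC}, using continuous logic and without explicit bounds. To state the quantitative version, we recall the terminology of \cite{CT}. Throughout, $X$ and $Y$ are nonempty finite sets, $f$ is a function from $X\times Y$ to $[0,1]$, and $f^{opp}(y,x)=f(x,y)$.

\begin{definition}
A \emph{$(k,\delta)$-ladder} for $f$ is given by $x_1,\ldots,x_k\in X$, $y_1,\ldots,y_k\in Y$, and $r_1,\ldots,r_k\in[0,1]$ with
\[
f(x_i,y_j)\geq r_i+\delta\ \text{ for } i\leq j,\qquad f(x_i,y_j)\leq r_i\ \text{ for } i>j.
\]
We say that $f$ \emph{admits} or \emph{omits} such a configuration according to whether one exists.
\end{definition}

\begin{definition}$~$
\begin{enumerate}[$(1)$]
\item The function $f$ is \emph{$\delta$-constant} on a set if any two of its values there differ by less than $\delta$. For nonempty $A\seq X$ and $B\seq Y$, the pair $(A,B)$ is \emph{$\e$-almost $\delta$-constant} if $f$ is $\delta$-constant on $(A\times B)\setminus Z$ for some $Z\seq A\times B$ with $|Z|<\e|A||B|$. We call $Z$ an \emph{exceptional set} for the pair.
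\item The \emph{$f$-definable} subsets of $Y$ form the Boolean algebra generated by the sets $\{y:f(x,y)\leq r\}$ and $\{y:f(x,y)\geq r\}$, for $x\in X$ and $r\in[0,1]$. For subsets of $X$, replace $f$ by $f^{opp}$. A partition is $f$-definable when its parts are.
\end{enumerate}
\end{definition}

\begin{theorem}[Conant \& Terry {\cite[Theorems 1.9 and 1.10]{CT}}]\label{thm:ladder}
Let $k,k'\geq1$, $\delta,\delta'>0$, and $0<\e<1$. Assume that $f$ omits $(k,\delta)$-ladders and $f^{opp}$ omits $(k',\delta')$-ladders. Then there are partitions $\calP$ of $X$ and $\calQ$ of $Y$ such that every pair in $\calP\times\calQ$ is $\e$-almost $2(\delta+\delta')$-constant. They can be chosen to satisfy whichever of the following one prefers.
\begin{enumerate}[$(a)$]
\item Both are $f$-definable, $|\calP|\leq(9/\e)^{4^{k'}}$, and $|\calQ|\leq(9/\e)^{4^k}$.
\item \textnormal{(For $X$ and $Y$ sufficiently large.)} Both are equipartitions, $|\calP|<62(17/\e)^{4^{k'}}$, and $|\calQ|<62(17/\e)^{4^k}$.
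\end{enumerate}
\end{theorem}

\subsection{The main result in terms of trees}\label{sec:trees}
As in \cite{CT}, Theorem \ref{thm:ladder} comes from a statement about trees. For binary words $\sigma$ and $\tau$, we write $\sigma\tau$ for their concatenation, and $\sigma\iseq\tau$ when $\sigma$ is a prefix of $\tau$ (possibly equal to $\tau$). The empty word is $\emp$.

\begin{definition}
Let $t\geq0$. A \emph{$(t,\delta)$-tree} for $f$ assigns $x_\sigma\in X$ and $r_\sigma\in[0,1]$ to each binary word $\sigma$ of length less than $t$, and a \emph{leaf} $y_\tau\in Y$ to each binary word $\tau$ of length $t$, so that
\[
f(x_\sigma,y_\tau)\leq r_\sigma\ \text{ for }\sigma0\iseq\tau,\qquad
f(x_\sigma,y_\tau)\geq r_\sigma+\delta\ \text{ for }\sigma1\iseq\tau.
\]
In particular, a $(0,\delta)$-tree is a single leaf.
\end{definition}

\begin{theorem}[Conant \& Terry {\cite[Theorem 1.11]{CTh}}]\label{thm:hodges}
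Let $k\geq1$ and $\delta>0$. A function that omits $(k,\delta)$-ladders also omits $(\binom{2k}{k}-1,2\delta)$-trees.
\end{theorem}

The next statement is the main theorem of Conant and Terry \cite[Theorem 1.13]{CT}, with smaller bounds. Given $\e$, set
\[
S(t)=(t+1)(15/\e)^t\quad\text{and}\quad L(t)=2(t+1)(15/\e)^{t+1}.
\]

\begin{theorem}\label{thm:main}
Let $t,t'\geq1$, $\delta,\delta'>0$, and $0<\e<1$. Assume that $f$ omits $(t,\delta)$-trees and $f^{opp}$ omits $(t',\delta')$-trees. Then there are partitions $\calP$ of $X$ and $\calQ$ of $Y$ such that every pair in $\calP\times\calQ$ is $\e$-almost $(\delta+\delta')$-constant. They can be chosen to satisfy whichever of the following one prefers.
\begin{enumerate}[$(a)$]
\item Both are $f$-definable, $|\calP|\leq S(t')$, and $|\calQ|\leq S(t)$.
\item \textnormal{(For $|X|,|Y|>\max\{L(t),L(t')\}^4$.)} Both are equipartitions, $|\calP|\leq L(t')$, and $|\calQ|\leq L(t)$.
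\end{enumerate}
\end{theorem}

The corresponding bounds in \cite{CT} are $(9/\e)^{2t}$ and $62(17/\e)^{t+1}$. These follow, because $t+1\leq2^t$ and $2(t+1)/15<(1+2/15)^{t+1}$ give
\begin{equation}\label{eq:compare}
S(t)\leq(30/\e)^t\leq(9/\e)^{2t}\quad\text{and}\quad L(t)<15(17/\e)^{t+1}.
\end{equation}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:ladder}}}]
By Theorem \ref{thm:hodges}, we may apply Theorem \ref{thm:main} with heights $t=\binom{2k}{k}-1$ and $t'=\binom{2k'}{k'}-1$ and scales $2\delta$ and $2\delta'$. Since $\binom{2k}{k}=\binom{2k-1}{k-1}+\binom{2k-1}{k}\leq2^{2k-1}$, both $2t$ and $t+1$ are at most $4^k$, and likewise for $t'$ and $k'$. Now use \eqref{eq:compare}.
\end{proof}

\subsection{Comparison with earlier proofs}\label{sec:compare}
The only earlier proofs of these theorems that we know are those of \cite{CT,CTh}. We keep their starting point, which goes back to \cite{MS}: use a rank to find a large good set, remove it, and repeat. The simplifications are as follows.

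\begin{enumerate}[$(1)$]
\setlength{\itemsep}{5pt}
\item \emph{Equipartitions.} In \cite{CT}, the partitions are made equitable before the symmetry lemma is applied. Goodness need not survive this step \cite[Proposition B.1]{CT}, which leads to the notion of weakly good sets and to the chain of sampling results in \cite[Section 4]{CT}. We reverse the order. Once the pairs are almost constant, there is just one exceptional set to keep sparse, and one lemma about arbitrary functions (Lemma \ref{lem:equi}) takes us from part $(a)$ to part $(b)$. Cutting parts at random is itself standard; see \cite{MS,AFP,CT}.

\item \emph{Symmetry.} The analytic symmetry lemma \cite[Lemma 2.6]{CT} extends a lemma for graphs in \cite{TW}. From its proof we retain one observation (Claim 2 there): if a rectangle has a low corner opposite a high corner, and neither is exceptional, then its other two corners are exceptional. Reading this as an injection replaces the rest of the argument. The resulting constant is $6$ instead of $4$, which the final bounds absorb.

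\item \emph{Trees and ladders.} The proof of Theorem \ref{thm:hodges} in \cite{CTh} follows \cite{Hod}, and uses an induction based on a Ramsey theorem for tree embeddings. We walk down a single branch and insert its nodes into a binary search tree. This is modeled on the tree proof of Ramsey's theorem \cite{ER} and on the type trees of \cite{MS,MT}. The extra point is to let each insertion decide which way the branch turns.

\item \emph{Good sets.} We let the rank select the typical value of each row, as in Littlestone's optimal algorithm \cite{Lit} and its real-valued form \cite{RST}. Together with $(2)$, this removes the need for the separation result \cite[Proposition 2.2]{CT}. The smaller exponent in part $(a)$ only reflects the geometric decay of the remainder; a bound of the same order for graphs is in \cite{CJ}.
\end{enumerate}

\subsection{Notation and conventions}
We think of $f$ as a matrix with rows $X$ and columns $Y$, and refer to elements of $X\times Y$ as \emph{cells}. The parts of a partition are nonempty, and in an \emph{equipartition} their sizes differ by at most $1$.

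\subsection{Outline}
Section \ref{sec:sym} contains the symmetry lemma. Parts $(a)$ and $(b)$ of Theorem \ref{thm:main} are proved in Sections \ref{sec:def} and \ref{sec:equi}. Section \ref{sec:hodges} proves Theorem \ref{thm:hodges} and can be read independently. None of the results cited above is used in the proofs.

\section{Good sets and the symmetry lemma}\label{sec:sym}

We use the notion of goodness from \cite{CT}, which extends that of \cite{MS}.

\begin{definition}
A nonempty set $B\seq Y$ is \emph{$(\delta,\alpha)$-good} if $(\{x\},B)$ is $\alpha$-almost $\delta$-constant for every $x\in X$. A nonempty set $A\seq X$ is \emph{$(\delta,\alpha)$-good} if $(A,\{y\})$ is $\alpha$-almost $\delta$-constant for every $y\in Y$.
\end{definition}

\begin{lemma}[Symmetry Lemma]\label{lem:sym}
If $A\seq X$ is $(\delta',\alpha)$-good and $B\seq Y$ is $(\delta,\alpha)$-good, then $(A,B)$ is $6\alpha$-almost $(\delta+\delta')$-constant.
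\end{lemma}
\begin{proof}
Choose an exceptional set for each row and each column of $A\times B$, and let $Z$ be their union. Then $z\coloneqq|Z|<2\alpha|A||B|$. List the cells of $(A\times B)\setminus Z$ in nondecreasing order of $f$, and discard the first $z$ and the last $z$ (all of them, if there are at most $2z$). As $3z<6\alpha|A||B|$, it is enough to show that $f$ is $(\delta+\delta')$-constant on what is left.

Suppose it is not. Let $U$ consist of the first $z+1$ cells of the list, and $V$ of the last $z+1$. Then for all $(x,y)\in U$ and $(x',y')\in V$,
\[
f(x',y')-f(x,y)\geq\delta+\delta'.
\]
This forces $(x,y')\in Z$, since otherwise $|f(x,y')-f(x,y)|<\delta$ and $|f(x',y')-f(x,y')|<\delta'$. In the same way, $(x',y)\in Z$. Hence
\[
\big((x,y),(x',y')\big)\longmapsto\big((x,y'),(x',y)\big)
\]
is an injection from $U\times V$ to $Z\times Z$. So $(z+1)^2\leq z^2$, a contradiction.
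\end{proof}

\section{Regularity with definable partitions}\label{sec:def}

Suppose that $f$ omits $(t,\delta)$-trees. For nonempty $B\seq Y$, let $\rk(B)$ be the largest $h$ such that some $(h,\delta)$-tree has all its leaves in $B$, and set $\rk(\emptyset)=-1$. Rank is monotone under inclusion. It is at most $t-1$, since a tree has subtrees of every smaller height. Moreover, for nonempty $B$, $x\in X$, and $r\in[0,1]$,
\begin{equation}\label{eq:rank}
\min\big\{\rk\{y\in B:f(x,y)\leq r\},\ \rk\{y\in B:f(x,y)\geq r+\delta\}\big\}<\rk(B).
\end{equation}
Indeed, trees of height $\rk(B)$ in these two sets could be joined under a root labeled by $x$ and $r$, giving a taller tree with leaves in $B$.

\begin{lemma}\label{lem:good}
Suppose that $f$ omits $(t,\delta)$-trees and $0<\eta<1$. Then every nonempty $f$-definable set $R\seq Y$ has an $f$-definable $(\delta,2\eta)$-good subset of size at least $\eta^{t-1}|R|$.
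\end{lemma}
\begin{proof}
By a \emph{cut} of $B\seq Y$ we mean a set $\{y\in B:f(x,y)<r\}$ or $\{y\in B:f(x,y)\geq r\}$, with $x\in X$ and $r$ real. Start with $B=R$. As long as $B$ has a cut of smaller rank and of size at least $\eta|B|$, replace $B$ by that cut. There are at most $t-1$ replacements, so the final set $B$ is $f$-definable and has size at least $\eta^{t-1}|R|$.

Given $x\in X$, let $r$ be the least value of $f(x,\cdot)$ on $B$ for which $\{y\in B:f(x,y)\leq r\}$ has the same rank as $B$ (the greatest value has this property). The cuts
\[
\{y\in B:f(x,y)<r\}\quad\text{and}\quad\{y\in B:f(x,y)\geq r+\delta\}
\]
both have smaller rank than $B$, the first by the choice of $r$ and the second by \eqref{eq:rank}. So each has size less than $\eta|B|$. On the rest of $B$, the values of $f(x,\cdot)$ lie in $[r,r+\delta)$.
\end{proof}

\begin{corollary}\label{cor:good}
Suppose that $f$ omits $(t,\delta)$-trees and $0<\eta<1$. Then $Y$ has an $f$-definable partition into at most $(t+1)\eta^{-t}$ sets, each of which is $(\delta,2\eta+\eta^2)$-good.
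\end{corollary}
\begin{proof}
Remove sets $B_1,\ldots,B_s$ from $Y$ one at a time, each obtained by applying Lemma \ref{lem:good} to the current remainder $R$. Stop as soon as $|R|\leq\eta^{t+1}|Y|$. Then $|R|\leq\eta^2|B_1|$, so $B_1\cup R$ is $(\delta,2\eta+\eta^2)$-good. Take the partition $B_1\cup R,B_2,\ldots,B_s$.

Each removal multiplies $|R|$ by at most $1-\eta^{t-1}\leq e^{-\eta^{t-1}}$. We had not stopped after $s-1$ removals, so $\eta^{t+1}<e^{-(s-1)\eta^{t-1}}$. Using $\ln(1/\eta)\leq1/\eta-1$, we get
\[
s<1+(t+1)\eta^{1-t}\ln(1/\eta)\leq(t+1)\eta^{-t}.\qedhere
\]
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:main}$(a)$}}]
Let $\eta=\e/15$. Corollary \ref{cor:good}, applied to $f^{opp}$ and to $f$, gives $f$-definable partitions $\calP$ of $X$ and $\calQ$ of $Y$ with $|\calP|\leq S(t')$ and $|\calQ|\leq S(t)$. Since $6(2\eta+\eta^2)\leq13\eta$, Lemma \ref{lem:sym} shows that
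\begin{equation}\label{eq:thirteen}
\text{every pair in $\calP\times\calQ$ is $13\eta$-almost $(\delta+\delta')$-constant.}
\end{equation}
This suffices, as $13\eta<\e$.
\end{proof}

\begin{remark}
Each application of Lemma \ref{lem:good} introduces at most $t-1$ inequalities. Thus, as in \cite{CT}, the number of inequalities needed to define the parts of $\calQ$ is bounded in terms of $t$ and $\e$, and similarly for $\calP$.
\end{remark}

\section{Regularity with equipartitions}\label{sec:equi}

The next lemma makes one of the two partitions equitable and leaves the other alone. It holds for every function $f$.

\begin{lemma}\label{lem:equi}
Let $\alpha,\gamma>0$ and $0<\eta<1$. Let $\calP$ and $\calQ$ be partitions of $X$ and $Y$, with $p$ and $q$ parts, such that every pair in $\calP\times\calQ$ is $\alpha$-almost $\gamma$-constant. If $|X|>16p^2q/\eta^4$, then $X$ has an equipartition $\calP'$ with at most $2p/\eta$ parts such that every pair in $\calP'\times\calQ$ is $(\alpha+\eta)$-almost $\gamma$-constant.
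\end{lemma}
\begin{proof}
Choose an exceptional set for each pair in $\calP\times\calQ$, and let $Z$ be their union. Write $d(C,B)=|Z\cap(C\times B)|/(|C||B|)$. Set $m=\lceil\eta|X|/(2p)\rceil$, so that $m>8pq/\eta^3$.

Order each $A\in\calP$ uniformly at random and cut it into consecutive \emph{blocks} of size $m$, leaving fewer than $m$ points over. The total number $\ell$ of blocks and the total number $u$ of leftover points do not depend on the orders, and
\[
\ell\leq|X|/m\leq2p/\eta,\qquad u\leq p(m-1)<\eta|X|/2.
\]
In particular, $\ell\geq1$.

For a block $C\seq A$ and a part $B\in\calQ$, the density $d(C,B)$ is the average of $m$ samples, drawn without replacement, from the numbers $d(\{x\},B)\in[0,1]$ with $x\in A$. Its mean is $d(A,B)<\alpha$. Its variance is at most $1/(4m)$, since samples drawn without replacement have nonpositive covariances. By Chebyshev's inequality, $d(C,B)\geq\alpha+\eta/4$ has probability at most $4/(\eta^2m)$. There are $\ell q$ pairs $(C,B)$, and $4\ell q/(\eta^2m)\leq8pq/(\eta^3m)<1$. So we may fix the orders so that $d(C,B)<\alpha+\eta/4$ for all of these pairs.

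Share the leftover points among the blocks as evenly as possible, and let $\calP'$ be the resulting equipartition. A block $C$ grows to a part $C'$ by receiving at most $u/\ell+1$ points, so
\[
\frac{|C'\setminus C|}{|C'|}\leq\frac{u/\ell+1}{m+u/\ell+1}\leq\frac{u+\ell}{|X|}<\frac{\eta}{2}+\frac1m<\frac{3\eta}{4}.
\]
For $B\in\calQ$, the function $f$ is $\gamma$-constant on $(C\times B)\setminus Z$, because $C$ lies in a single part of $\calP$. The proportion of $C'\times B$ outside this set is less than $(\alpha+\eta/4)+3\eta/4=\alpha+\eta$.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:main}$(b)$}}]
Let $\eta=\e/15$, and take $\calP$ and $\calQ$ as in \eqref{eq:thirteen}. Apply Lemma \ref{lem:equi} to $f$ and $(\calP,\calQ)$ to get $\calP'$, and then to $f^{opp}$ and $(\calQ,\calP')$ to get $\calQ'$. These equipartitions have at most $2S(t')/\eta=L(t')$ and $2S(t)/\eta=L(t)$ parts. Every pair in $\calP'\times\calQ'$ is $15\eta$-almost $(\delta+\delta')$-constant, and $15\eta=\e$.

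To check the size hypothesis of the lemma, let $M=\max\{L(t),L(t')\}\geq4/\eta^2$. In both applications $p\leq\eta M/2$ and $q\leq M$, so $16p^2q/\eta^4\leq4M^3/\eta^2\leq M^4$.
\end{proof}

\section{From trees to ladders}\label{sec:hodges}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:hodges}}}]
Let $t=\binom{2k}{k}-1$, and suppose that $(x_\sigma)$, $(r_\sigma)$, $(y_\tau)$ form a $(t,2\delta)$-tree for $f$. We will find a $(k,\delta)$-ladder.

We walk down the tree from the root, and at each step we add one word to a prefix-closed set $W$ of binary words. Every $w\in W$ will carry a column $b_w\in Y$, and every nonempty $w\in W$ will also carry a row $a_w\in X$ and a number $c_w$. Initially $W=\{\emp\}$ and $b_{\emp}$ is arbitrary. When the walk is at $\sigma$, we do the following.
\begin{enumerate}[$(1)$]
\item Start with $v=\emp$. While $v\in W$, extend $v$ by the letter $1$ if $f(x_\sigma,b_v)\leq r_\sigma+\delta$, and by $0$ otherwise. Let $w$ be the first word reached outside $W$, and let $e$ be its last letter.
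\item Add $w$ to $W$. Set $a_w=x_\sigma$ and $c_w=r_\sigma+\delta$, and let $b_w$ be any leaf $y_\tau$ with $\sigma e\iseq\tau$. Move to $\sigma e$.
\end{enumerate}
Note that $\delta\leq c_w\leq1-\delta$. For $v,w\in W$, the rule in $(1)$ gives
\begin{equation}\label{eq:earlier}
f(a_w,b_v)\leq c_w\ \text{ if } v1\iseq w,\qquad f(a_w,b_v)>c_w\ \text{ if } v0\iseq w.
\end{equation}
If instead $\emp\neq w\iseq v$, then $v$ was added no earlier than $w$. So $b_v$ is a leaf of the subtree that the walk entered when $w$ was added, and hence
\begin{equation}\label{eq:later}
f(a_w,b_v)\geq c_w+\delta\ \text{ if $w$ ends in $1$},\qquad f(a_w,b_v)\leq c_w-\delta\ \text{ if $w$ ends in $0$}.
\end{equation}

After $t$ steps, $|W|=\binom{2k}{k}$. The number of binary words in which each letter occurs fewer than $k$ times is only
\[
\sum_{i=0}^{k-1}\sum_{j=0}^{k-1}\binom{i+j}{i}=\sum_{i=0}^{k-1}\binom{i+k}{i+1}=\binom{2k}{k}-1.
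\]
So some word $v_k\in W$ contains some letter $e$ at least $k$ times. Choose prefixes $v_0,\ldots,v_{k-1}$ of $v_k$, of strictly increasing length, each followed in $v_k$ by $e$. Put $w_i=v_{i-1}e$ for $1\leq i\leq k$. All these words lie in $W$, and for $1\leq i\leq k$ and $0\leq j\leq k$,
\[
w_i\iseq v_j\ \text{ if } i\leq j,\qquad v_je\iseq w_i\ \text{ if } i>j.
\]

Suppose $e=1$. By \eqref{eq:later} and \eqref{eq:earlier}, $f(a_{w_i},b_{v_j})$ is at least $c_{w_i}+\delta$ for $i\leq j$, and at most $c_{w_i}$ for $i>j$. Thus
\[
(a_{w_1},\ldots,a_{w_k}),\quad(b_{v_1},\ldots,b_{v_k}),\quad(c_{w_1},\ldots,c_{w_k})
\]
is a $(k,\delta)$-ladder.

Suppose $e=0$. Now $f(a_{w_i},b_{v_j})$ is at most $c_{w_i}-\delta$ for $i\leq j$, and greater than $c_{w_i}$ for $i>j$. Reversing the order, we see that
\[
(a_{w_k},\ldots,a_{w_1}),\quad(b_{v_{k-1}},\ldots,b_{v_0}),\quad(c_{w_k}-\delta,\ldots,c_{w_1}-\delta)
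\]
is a $(k,\delta)$-ladder.
\end{proof}

\end{document}
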